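\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fac}{Fact}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{que}{Question}

\newcommand{\z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathscr P}
\newcommand{\Q}{\mathscr Q}
\newcommand{\R}{\mathscr R}
\newcommand{\W}{\mathscr W}
\newcommand{\A}{\mathfrak A}
\newcommand{\dch}{\textup{DC}$1\tfrac12$}
\newcommand{\dct}{\textup{DC2}}
\DeclareMathOperator{\lead}{lead}

\title{Measure-theoretic chaos below positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Downarowicz and Lacroix proved that ergodic systems of positive entropy are uniformly measure-theoretically$^+$ chaotic. We obtain this conclusion, for tuples of every size, from a weaker hypothesis, the divergence of a series of mutual informations. The hypothesis passes to extensions and holds for a generic transformation. It leads to an exact threshold: 1.~For every regular sublinear function $a$ with $\sum a(n)/n^2=\infty$ there is a subshift with $2^{O(a(n))}$ words of length $n$, all of whose extensions are \dch\ chaotic. 2.~Every subshift whose complexity $p$ satisfies $\sum\log p(n)/n^2<\infty$ has an extension without \dct\ pairs. We also give a measure-theoretically chaotic system without \dch\ pairs. These results answer the three questions of Downarowicz and Lacroix.
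\end{abstract}

\section{Introduction}

Blanchard, Glasner, Kolyada and Maass \cite{BGKM} showed that positive entropy forces Li--Yorke chaos, and Downarowicz \cite{D} showed that it forces the distributional chaos \dct. Downarowicz and Lacroix then introduced isomorphism-invariant versions of distributional chaos. Their main theorem \cite[Theorem 6]{DL} says that every ergodic system of positive entropy has the strongest of them, uniform measure-theoretic$^+$ chaos.

Later work has strengthened the conclusion. Huang, Li and Ye \cite{HLY} found scrambled tuples of all sizes in the closures of stable sets. Averages along sequences of times were treated in \cite{LQ,LXX,LTZ}. All these results assume positive entropy. Some sufficient conditions of other kinds are known: a topological one for \dct, involving a periodic point \cite{GJ}, and relative mixing for ordinary Li--Yorke chaos along sequences \cite{Liu}.

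Positive entropy produces chaos in every extension of the system as well. In this form the hypothesis seemed likely to be optimal, because every system of entropy zero has an extension in which the mean distance between two distinct orbits never \emph{converges} to zero (\cite{OW,DL2}; see also \cite{H}). Accordingly, Question~2 of \cite{DL} asks whether a system all of whose extensions are chaotic must have positive entropy.

We show that the boundary lies inside the class of zero entropy systems, and we locate it. Let $c_n$ be the least amount of information about an orbit segment of length $n$ which reveals a fixed amount of information about its typical coordinate. Under positive entropy $c_n$ grows linearly, relative to the Pinsker factor. We call a system \emph{divergent} if merely $\sum_j2^{-j}c_{2^j}=\infty$ (Section~\ref{sdef} has the precise definition). Write $p(n)$ for the number of words of length $n$ in a subshift. Our results are as follows.

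\begin{itemize}
\item Every ergodic extension of a divergent system is uniformly measure-theoretically$^+$ chaotic (Theorem~\ref{main} and Corollary~\ref{ext}). All systems of positive entropy are divergent, and so is a generic transformation, which has entropy zero.
\item Divergent subshifts exist with $\log p(n)$ of any prescribed regular order of growth for which $\sum\log p(n)/n^2=\infty$, for instance $n/\log n$ (Theorem~\ref{example} and Corollary~\ref{threshold}). So both parts of Question~2 have negative answers.
\item Every subshift with $\sum\log p(n)/n^2<\infty$ has an extension without a single \dct\ pair (Theorem~\ref{converse}). No regularity of $p$ is needed here. In particular, chaos does not pass to extensions, which answers Question~3 of \cite{DL}.
\item Uniform measure-theoretic chaos implies neither measure-theoretic$^+$ chaos nor \dch\ (Theorem~\ref{separate}). This answers Question~1 of \cite{DL} as conjectured there.
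\end{itemize}

Several ingredients have earlier sources. Applying Mycielski's theorem on the support of a conditional measure is the method of \cite{BGKM,HLY}. The telescoping of entropy over scales in Lemma~\ref{step} is akin to Tao's entropy decrement argument \cite{T}, and to the rate bound of Cohen, Schulman and Srivastava for tree codes \cite{CSS}. The subshifts of Theorem~\ref{example} are dyadic versions of Serafin's example, as presented in \cite[Theorem 7]{DL}.

\section{Review of the notions of chaos}

All densities are computed along the intervals $[0,n)$, and logarithms are to base~2. Let $T$ be a continuous self-map of a compact metric space $(X,d)$. Denote by $\Phi^*_{x,y}(t)$ and $\Phi_{x,y}(t)$ the upper and lower densities of $\{n:d(T^nx,T^ny)<t\}$, and define their values at $0$ as limits. Consider a pair with $\Phi^*_{x,y}(0)=1$.
\begin{itemize}
\item It is \emph{\dct-scrambled} if $\Phi_{x,y}(0)<1$.
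\item It is \emph{\dch-scrambled} if $\Phi_{x,y}(0)=0$.
\end{itemize}
A set is scrambled if all its pairs of distinct points are. It is \emph{uniformly} scrambled if moreover $\lim_{t\to0}\sup_{x\ne y}\Phi_{x,y}(t)$, with the supremum taken over that set, is less than $1$ or equal to $0$, respectively. Chaos means the existence of an uncountable scrambled set.

Now let $(X,\mathfrak B,\mu,T)$ be an ergodic system on a standard probability space. A sequence $(\p_k)$ of finite partitions is \emph{refining} if it increases and generates $\mathfrak B$. In the definitions above, replace ``$d(T^nx,T^ny)<t$'' by ``$T^nx$ and $T^ny$ lie in one atom of $\p_k$'', and $t\to0$ by $k\to\infty$. Require an uncountable scrambled set for every refining sequence. Then \dct\ becomes \emph{measure-theoretic chaos} and \dch\ becomes \emph{measure-theoretic$^+$ chaos}, each with its uniform version.

\begin{fac}[{\cite[Theorems 2 and 5]{DL}}]\label{dl}
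Consider any of these four notions for an ergodic system.
\begin{enumerate}[\rm(a)]
\item For a fixed refining sequence, chaos holds if and only if the complement of every null set contains an uncountable scrambled set of the corresponding kind.
\item If $\mu$ is an ergodic measure of a topological system, the same is true with the corresponding topologically scrambled sets.
\end{enumerate}
\end{fac}

We will prove the following stronger property, modeled on \cite{HLY}. Its case $r=2$ gives uniform measure-theoretic$^+$ chaos.

\begin{defn}
A system is \emph{chaotic of all orders} if for every refining sequence $(\p_k)$ there are an uncountable set $E$ and numbers $s_{r,k}$, with $\lim_ks_{r,k}=1$ for each $r\ge2$, such that for all $k$ and all distinct $x_1,\dots,x_r\in E$ the points $T^nx_1,\dots,T^nx_r$
\begin{itemize}
\item lie in one atom of $\p_k$ for a set of times $n$ of upper density $1$;
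\item lie in $r$ different atoms of $\p_k$ for a set of times $n$ of upper density at least $s_{r,k}$.
\end{itemize}
\end{defn}

\begin{rem}\label{natural}
If the natural extension of a system is uniformly measure-theoretically$^+$ chaotic, then so is the system. Indeed, let $(\p_k)$ be refining in $X$. The partitions $\bigvee_{|i|\le k}T^{-i}\p_k$ are refining in the natural extension. A set uniformly scrambled for them projects injectively to a set uniformly scrambled for $\bigvee_{i=0}^{2k}T^{-i}\p_k$, and Fact~\ref{dl}(a) applies. We therefore assume that $T$ is invertible unless stated otherwise.
\end{rem}

\section{Definition of divergent systems}\label{sdef}

For a finite partition $\R$ and $F\subset\z$, put $\R^F=\bigvee_{i\in F}T^{-i}\R$ and $\R^n=\R^{[0,n)}$. Let $\A$ be a factor, that is, a sigma-algebra with $T^{-1}\A=\A$. For a random variable or a partition $\Theta$, the conditional mutual information is
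$$
I(\Theta;\R\mid\A)=H(\R\mid\A)-H(\R\mid\sigma(\Theta)\vee\A).
$$

\begin{defn}
The \emph{cost} $c_n(\R,\epsilon\mid\A)$ is the infimum of $I(\Theta;\R^n\mid\A)$ over all random variables $\Theta$ such that
\begin{equation}\label{constraint}
\frac1n\sum_{i=0}^{n-1}I(\Theta;T^{-i}\R\mid\A)\ge\epsilon.
\end{equation}
Here $\Theta$ may be defined on any extension of the probability space $(X,\mu)$. No dynamics on that extension is required.
\end{defn}

\begin{defn}
An ergodic system is \emph{divergent} if there are a factor $\A$, a finite partition $\p$ and a number $0<\epsilon<H(\p\mid\A)$ such that
\begin{equation}\label{div}
\sum_{j\ge0}2^{-j}\,c_{2^j}(\p^\ell,\epsilon\mid\A)=\infty\qquad\text{for every }\ell\ge1.
\end{equation}
\end{defn}

\begin{thm}\label{class}
\begin{enumerate}[\rm(a)]
\item An ergodic extension of a divergent system is divergent.
\item An ergodic system of positive entropy is divergent.
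\item Divergent systems of entropy zero form a residual set in the automorphism group of a nonatomic standard probability space, with the weak topology.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Lift $\A$ and $\p$. Every variable $\Theta$ allowed for the extension is allowed for the original system, so the costs do not decrease.

(b) Let $\Pi$ be the Pinsker factor. Choose $\p$ and $\epsilon$ with $0<\epsilon<H(\p\mid\Pi)$, and let $\R=\p^\ell$. Conditioning on $\Pi$ does not change dynamical entropy, and $\Pi$ contains the tail of the $\R$-process (see \cite[Chapter 18]{G}). Hence, for some $k$,
$$
h(T^k,\R\mid\Pi)=h(T^k,\R)\ge H(\R\mid\R^{[k,\infty)})\ge H(\R\mid\Pi)-\epsilon/2.
$$
Let $F$ be the intersection of $[0,n)$ with a residue class mod $k$. Then $H(\R^F\mid\Pi)\ge\#F\cdot(H(\R\mid\Pi)-\epsilon/2)$. By subadditivity of the entropy conditioned on $\Theta$ and $\Pi$,
$$
I(\Theta;\R^n\mid\Pi)\ge I(\Theta;\R^F\mid\Pi)\ge\sum_{i\in F}\bigl(I(\Theta;T^{-i}\R\mid\Pi)-\epsilon/2\bigr).
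$$
Summing over the $k$ classes gives $c_n(\R,\epsilon\mid\Pi)\ge\epsilon n/(2k)$, and \eqref{div} follows.

(c) Let $\A$ be trivial, let $\p$ consist of two sets of measure $1/2$, and let $\epsilon=1/2$. The conditional distribution of $\p^{n+\ell-1}$ given $\Theta$ is a random point of a finite-dimensional simplex. Its law can be any probability measure whose barycenter is the distribution of $\p^{n+\ell-1}$. All mutual informations in the definition of the cost are weak$^*$ continuous functions of this law. By compactness, the cost is lower semicontinuous in the barycenter, and hence in $T$. So \eqref{div} defines a $G_\delta$ set of transformations. By the proof of (b) this set contains all K-automorphisms, which are dense by Halmos' conjugacy lemma. Finally, ergodicity and entropy zero are generic, by the classical theorems of Halmos and Rokhlin.
\end{proof}

\section{A criterion for chaos}

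In this section we show that it is enough to bring orbits together along one fixed sequence of scales. Their separation then follows automatically.

\begin{defn}
An \emph{asymptotic coupling} is a probability measure $\lambda$ on $X\times X$ with both marginals $\mu$, not necessarily invariant, for which there are integers $N_m\to\infty$ such that
\begin{equation}\label{asym}
\frac1{N_m}\sum_{i<N_m}\lambda\{(x,x'):1_A(T^ix)\ne1_A(T^ix')\}\longrightarrow0\qquad\text{for all }A\in\mathfrak B.
\end{equation}
It is \emph{nontrivial} if it is not concentrated on the diagonal.
\end{defn}

Since the marginals are invariant, it suffices to check \eqref{asym} on a dense family of sets.

\begin{thm}\label{criterion}
An ergodic system with a nontrivial asymptotic coupling is chaotic of all orders.
\end{thm}

\begin{proof}
Fix a refining sequence $(\p_k)$. After removing an invariant null set, we may assume that $X$ is Polish, $T$ is a Borel automorphism, the partitions $\p_k$ separate points, and all atoms of all $T^{-i}\p_k$ are clopen \cite[Section 13]{K}.

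Put $\kappa=\frac13\sum_{i\in\z}2^{-|i|}(T\times T)^i\lambda$. This coupling also satisfies \eqref{asym}. Write $x\sim x'$ if, for each $k$, the fraction of times $i<N_m$ at which $\p_k$ separates $T^ix$ from $T^ix'$ tends to zero. This is an equivalence relation. Passing to a subsequence of $(N_m)$, we may assume that $x\sim x'$ for $\kappa$-almost every pair.

Let $\mathfrak F$ consist of the sets $A$ such that $1_A(x)=1_A(x')$ $\kappa$-almost surely. It is a factor, because $(T\times T)\kappa$ is equivalent to $\kappa$. It differs from $\mathfrak B$, because $\kappa$ is nontrivial. Let $\mu=\int\mu_x\,d\mu(x)$ be the disintegration over $\mathfrak F$.

Consider the stationary Markov chain $x_0,x_1,\dots$ in which $(x_0,x_1)$ has law $\kappa$. Almost surely, $x_n\sim x_0$ and $\mu_{x_n}=\mu_{x_0}$ for all $n$. A shift-invariant event of a stationary Markov chain is almost surely determined by the initial state. So the invariant events are the events $\{x_0\in A\}$ with $A\in\mathfrak F$. By the ergodic theorem, for every bounded Borel function $f$,
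\begin{equation}\label{chain}
\frac1n\sum_{i<n}f(x_i)\longrightarrow\int f\,d\mu_{x_0}\qquad\text{almost surely.}
\end{equation}

We claim that the invariant measures $\mu^{(r)}=\int\mu_x^{\otimes r}d\mu(x)$ on $X^r$ are ergodic. This is true for $r=1$; suppose it is true for $r-1$. Given the chain, choose $y\in X^{r-1}$ with law $\mu_{x_0}^{\otimes(r-1)}$. Then each $(x_n,y)$ has law $\mu^{(r)}$.

Let $g$ be a bounded invariant function on $X^r$. Approximate it in $L^1(\mu^{(r)})$ by functions $\varphi$ measurable with respect to some $\p_k\times\dots\times\p_k$. The limits $\varphi^*$ of their ergodic averages also approximate $g$. Since $x_n\sim x_0$, averaging over $[0,N_m)$ shows that $\varphi^*(x_n,y)=\varphi^*(x_0,y)$ almost surely. Hence $g(x_n,y)=g(x_0,y)$ almost surely. On the other hand, \eqref{chain} gives
$$
\frac1n\sum_{i<n}\varphi(x_i,y)\longrightarrow\int\varphi(x,y)\,d\mu_{x_0}(x)\qquad\text{in }L^1,
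$$
and by approximation the same holds for $g$. Thus $g(x_0,y)=\int g(x,y)\,d\mu_{x_0}(x)$. As $\mu_{x_0}=\mu_{y_1}$, the function $g$ depends only on $y$, and it is constant by the inductive assumption. The claim is proved.

In particular the diagonal has $\mu^{(2)}$-measure $0$ or $1$. The value $1$ would mean $\mathfrak F=\mathfrak B$, so almost every $\mu_x$ is nonatomic. Let $C_{r,k}\subset X^r$ be the set of tuples lying in one atom of $\p_k$, and $D_{r,k}$ the set of tuples lying in $r$ different atoms. Then $s_{r,k}:=\mu^{(r)}(D_{r,k})\to1$ as $k\to\infty$.

Fix a typical realization of the chain and let $K$ be the support of $\mu_{x_0}$, a perfect Polish space. Consider the following two sets of tuples in $K^r$.
\begin{itemize}
\item The tuples visiting $C_{r,k}$ with upper density $1$. This set contains all tuples formed from the points $x_n$. These points lie in $K$, and they are dense in $K$ by \eqref{chain} applied to a countable base.
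\item The tuples visiting $D_{r,k}$ with upper density at least $s_{r,k}$. This set has full measure $\mu_{x_0}^{\otimes r}$, by the ergodicity of $\mu^{(r)}$.
\end{itemize}
So both sets are dense. Both are $G_\delta$, since the frequencies of visits up to any given time are continuous functions. By Mycielski's theorem \cite[Theorem 19.1]{K}, there is a Cantor set $E\subset K$ all of whose tuples of distinct points belong to these sets, for all $r$ and $k$.
\end{proof}

\section{Measure-theoretic chaos versus divergence}

By Theorem~\ref{class}(b) and Remark~\ref{natural}, the next result contains \cite[Theorem 6]{DL}.

\begin{thm}\label{main}
Every divergent system is chaotic of all orders. In particular, it is uniformly measure-theoretically$^+$ chaotic.
\end{thm}

We will reveal the orbit on infinitely many long intervals of time without revealing its present state. The following lemma adds one interval.

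\begin{lem}\label{step}
Suppose that the numbers $c_n=c_n(\R,\epsilon\mid\A)$ satisfy $\sum_j2^{-j}c_{2^j}=\infty$. Let $\Q\succcurlyeq\R$ be a finite partition, let $C=2^\gamma\ge4$ with $\gamma$ an integer, and let $n_0\ge1$. Then there is an integer $M$ with the following property. For every finite partition $\W$ with $I(\W;\R^M\mid\A)<\epsilon$, there are integers $n\in[n_0,M]$ and $i\in[0,M)$ such that
$$
I\bigl(T^i\W\vee\Q^{[n,(C-1)n)};\R\mid\A\bigr)<\epsilon.
$$
\end{lem}

\begin{proof}
Choose $j_0$ with $2^{j_0}\ge n_0$, and then $J$ such that
$$
\sum_{j=j_0}^J2^{-j}(c_{2^j}-\epsilon)>C\gamma H(\Q).
$$
Put $M=2^{J+\gamma}$. Given $\W$, define for $0\le j\le J+\gamma$
$$
h_j=\frac1M\sum_BH(\Q^B\mid\W\vee\A),
$$
where $B$ runs over the dyadic subintervals of $[0,M)$ of length $2^j$. These numbers are nonincreasing and lie in $[0,H(\Q)]$. Therefore $\sum_{j=j_0}^J(h_j-h_{j+\gamma})\le\gamma H(\Q)$. So for some $j\in[j_0,J]$ the number $n=2^j$ satisfies
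$$
Cn(h_j-h_{j+\gamma})<c_n-\epsilon.
$$

Split each dyadic interval $B$ of length $Cn$ into consecutive intervals $B_1,\dots,B_C$ of length $n$. By subadditivity,
$$
I(\Q^{B\setminus B_1};\Q^{B_1}\mid\W\vee\A)\le\sum_{s=1}^CH(\Q^{B_s}\mid\W\vee\A)-H(\Q^B\mid\W\vee\A).
$$
The right side has average $Cn(h_j-h_{j+\gamma})$ over $B\subset[0,M)$. Fix $B$ for which it is less than $c_n-\epsilon$, and put $\Theta=\W\vee\Q^{B\setminus B_1}$. The chain rule gives
$$
I(\Theta;\R^{B_1}\mid\A)=I(\W;\R^{B_1}\mid\A)+I(\Q^{B\setminus B_1};\R^{B_1}\mid\W\vee\A)<c_n.
$$
By stationarity and the definition of $c_n$, some $i\in B_1$ satisfies $I(\Theta;T^{-i}\R\mid\A)<\epsilon$. Apply $T^i$, and note that $(B\setminus B_1)-i$ contains $[n,(C-1)n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\A,\p,\epsilon$ be as in the definition of divergence, and let $(\p_k)$ be a refining sequence. Put $C_k=2^{k+1}$ and $\ell_1=1$. Given $\ell_k$, apply the lemma with
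$$
\R=\R_k:=\p^{\ell_k},\qquad\Q=\p_k\vee\R_k,\qquad C=C_k,\qquad n_0=\ell_k.
$$
It yields a number $M_k$. Set $\ell_{k+1}=\ell_k+M_k-1$, so that $\R_k^{M_k}=\R_{k+1}$.

We claim that for every $K$ there are integers $n_k\in[\ell_k,M_k]$, $k\le K$, such that
\begin{equation}\label{finite}
I\Bigl(\bigvee_{k=1}^K\p_k^{[n_k,(C_k-2)n_k)};\p\Bigm|\A\Bigr)<\epsilon.
\end{equation}
We choose them starting from the largest scale. Let $\W_{K+1}$ be the trivial partition. If $I(\W_{k+1};\R_{k+1}\mid\A)<\epsilon$, the lemma provides $n_k$ and $i_k<M_k$ such that
$$
\W_k=T^{i_k}\W_{k+1}\vee\p_k^{[n_k,(C_k-1)n_k)}
$$
satisfies $I(\W_k;\R_k\mid\A)<\epsilon$. In the final partition $\W_1$, the $k$th interval has been moved to the left by
$$
i_1+\dots+i_{k-1}\le\sum_{k'<k}(M_{k'}-1)=\ell_k-1<n_k.
$$
So it still contains $[n_k,(C_k-2)n_k)$. Since $\R_1=\p$, this proves \eqref{finite}.

Each $n_k$ has finitely many possible values, and \eqref{finite} is inherited by initial segments. By K\"onig's lemma, one infinite sequence $(n_k)$ satisfies \eqref{finite} for all $K$. Put $N_k=(C_k-2)n_k$ and $\mathfrak G=\bigvee_k\p_k^{[n_k,N_k)}$. By martingale convergence,
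$$
H(\p\mid\mathfrak G)\ge H(\p\mid\mathfrak G\vee\A)\ge H(\p\mid\A)-\epsilon>0.
$$
Hence the relatively independent coupling $\lambda=\mu\times_{\mathfrak G}\mu$ is nontrivial. Almost every pair has the same $\p_k$-name on $[n_k,N_k)$, and $n_k/N_k\to0$. So \eqref{asym} holds whenever $A$ is a union of atoms of some $\p_k$, and therefore for all $A$. Theorem~\ref{criterion} finishes the proof.
\end{proof}

\begin{cor}\label{ext}
Every ergodic extension of a divergent system, invertible or not, is uniformly measure-theoretically$^+$ chaotic. If a topological system carries a divergent ergodic measure, then all its topological extensions are uniformly \dch\ chaotic.
\end{cor}

\begin{proof}
The first statement follows from Theorems~\ref{class}(a) and~\ref{main} and Remark~\ref{natural}. For the second, lift the measure to an ergodic measure on the extension and use Fact~\ref{dl}(b).
\end{proof}

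We now give explicit divergent systems of entropy zero. The following notation is used in the rest of the paper. Let $\Omega$ be the group of dyadic integers with Haar measure. On products of $\Omega$ with shift spaces, $T$ acts by $\omega\mapsto\omega+1$ and the left shift. A \emph{$j$-block} of $\omega$ is an interval $[t,t+2^j)\subset\z$ with $\omega+t\equiv0\pmod{2^j}$. It is \emph{central} if it contains $0$, and its \emph{parent} is the $(j+1)$-block containing it. For $\omega\notin\z$ the central blocks exhaust $\z$.

Let $E_jg$ be the average of $g\circ T^i$ over $i$ in the central $j$-block. For any invariant measure, $E_j$ is an orthogonal projection in $L^2$ which fixes the invariant functions. This gives a test for ergodicity:
\begin{itemize}
\item[(E)] The measure is ergodic if, along some fixed sequence of indices $j$, the functions $E_jg$ converge to constants for all $g$ in a set with dense linear span.
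\end{itemize}

Let $S\subset\{0,1,2,\dots\}$ be infinite with infinite complement, and put $d_j=\#(S\cap[0,j))$. Given $\omega$, put $i$ and $i'$ in one \emph{class} if they lie in a common block and the binary digits of $\omega+i$ and $\omega+i'$ agree at all places in $S$. The pairs $(\omega,x)$, with $x\in\{0,1\}^\z$ constant on the classes, form a closed invariant set. Let $X_S$ be its projection to $\{0,1\}^\z$. Choose $\omega$ by Haar measure and assign independent fair bits to the classes. Let $\mu_S$ be the resulting law of $x$.

\begin{thm}\label{example}
The complexity of $X_S$ satisfies $2^{d_j}\le\log p(2^j)\le j+2^{d_j+1}$. The system $(X_S,\mu_S)$ is ergodic and chaotic of all orders. It is divergent if $\sum_j2^{d_j-j}=\infty$.
\end{thm}

\begin{proof}
A $j$-block meets exactly $2^{d_j}$ classes. An interval of length $2^j$ is covered by two $j$-blocks, in one of $2^j$ positions. This gives the bounds on $p$. The elements of such an interval have distinct residues mod $2^j$, so
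\begin{equation}\label{mult}
\text{a class has at most $2^{j-d_j}$ elements in any interval of length $2^j$.}
\end{equation}

Let $g$ depend only on $\omega$ mod $2^f$ and on the word in the central $f$-block. Given $\omega$, the function $E_jg$ is an average of $2^{d_j-d_f}$ independent, identically distributed bounded variables with mean $\int g$. By (E), the law of $(\omega,x)$ is ergodic.

Next, $x$ almost surely determines $\omega$. Let $j\notin S$. If digit $j$ of $\omega+i$ is $0$, then $x_i=x_{i+2^j}$. If it is $1$, then with positive probability, given $\omega$ mod $2^{j+1}$, adding $2^j$ carries into a place in $S$ and $x_i\ne x_{i+2^j}$. By ergodicity, the residue classes mod $2^{j+1}$ on which $x_i=x_{i+2^j}$ holds identically are almost surely exactly those of the first kind. They determine $\omega$ mod $2^{j+1}$. So we may work with the pairs $(\omega,x)$.

Flipping the bit of the class of $0$ preserves the measure. By \eqref{mult}, it changes $x$ on a set of density zero. Its graph therefore carries a nontrivial asymptotic coupling, and Theorem~\ref{criterion} gives chaos.

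Finally, let $\A$ be generated by $\omega$ and $\p$ by $x_0$, so that $H(\p\mid\A)=1$. Fix $\ell$, $n=2^j$ and a variable $\Theta$, and condition on $\omega$. Let $\xi=(\xi_1,\xi_2,\dots)$ list the bits of the classes meeting $[0,n+\ell-1)$, and let $F_i$ index the classes meeting $[i,i+\ell)$. Since the bits are independent,
$$
I(\Theta;\xi_{F_i})\le\sum_{v\in F_i}\bigl(1-H(\xi_v\mid\Theta,\xi_1,\dots,\xi_{v-1})\bigr).
$$
The same sum over all $v$ equals $I(\Theta;\xi)$. By \eqref{mult}, each $v$ belongs to at most $\ell2^{j-d_j}$ of the sets $F_i$, $0\le i<n$. Summing over $i$ and integrating over $\omega$, we obtain
$$
c_{2^j}(\p^\ell,\epsilon\mid\A)\ge\epsilon\,2^{d_j}/\ell.
$$
This proves the last assertion.
\end{proof}

\section{Chaos in extensions versus complexity}

The next theorem shows that the divergence of the series cannot be weakened. Its conclusion is much stronger than the absence of \dct\ pairs, which would follow already from $\Phi^*(0)<1$.

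\begin{thm}\label{converse}
Let $X$ be a two-sided subshift with $\sum_n\log p(n)/n^2<\infty$. Then $X$ is a factor of a homeomorphism of a compact metric space $Y$ in which $\Phi^*_{y,y'}(0)=0$ for all $y\ne y'$.
\end{thm}

The plan is to write on each $j$-block an error-correcting encoding of the nearby part of $x$. This takes about $2^{-j}\log p(2^j)$ bits per position, a summable amount. The difficulty is to store all these encodings in one sequence over a finite alphabet, while keeping a difference in a single encoding visible at most positions. Ordinary concatenation of codes would lose a constant factor of capacity infinitely many times. We avoid this loss by protecting only the \emph{first} encoding in which two points differ.

We use the basic property of Reed--Solomon codes \cite{RS}. Let $\alpha_1,\dots,\alpha_m$ be distinct elements of a finite field $\F$. The \emph{syndromes} of $v\in\F^m$ are the sums $\sum_iv_i\alpha_i^e$, $0\le e<m$. By the Vandermonde determinant:
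\begin{itemize}
\item[(RS)] The syndromes define a linear bijection of $\F^m$. A nonzero vector whose first $e$ syndromes vanish has more than $e$ nonzero entries.
\end{itemize}

An \emph{array of type $(r,c,\beta)$} is a matrix with $r$ rows, numbered from $0$, with $c$ columns, and with entries in $\F_2^\beta$. Rows outside this range are regarded as zero. If $t$ is the first nonzero row of $A$, let $\lead(A)$ be the fraction of columns which have a nonzero entry in one of the rows $t,t+1,t+2$. Put $\lead(0)=0$. If $t$ is any index such that all earlier rows vanish, then the fraction just described is at most $\lead(A)$.

\begin{lem}\label{arrays}
Let $q\ge16$ be an integer, and let $\beta\ge q^2$ be a multiple of $q$. There is an $\F_2$-linear map taking each array $A'$ of type $(q(r-1),qc,q\beta)$ to $q^3$ arrays $A_1,\dots,A_{q^3}$ of type $(r,c,\beta)$, such that:
\begin{enumerate}[\rm(a)]
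\item if the first $s$ rows of $A'$ vanish, then so do the first $\lfloor s/q\rfloor$ rows of every $A_i$;
\item the average of $\lead(A_i)$ is at least $\lead(A')-3/q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\F$ be the field with $2^{\beta/q}\ge q^3$ elements. Regard the entries of the $A_i$ as elements of $\F^q$, and those of $A'$ as elements of $\F^{q^2}$. Index the columns of $A'$ by pairs $(\gamma,k)$ with $0\le\gamma<c$ and $0\le k<q$.

For $0\le t<r$, let $v_{t,\gamma,k}\in\F^{q^3}$ be the vector whose list of syndromes is the concatenation of the $q$ entries
$$
A'\bigl(qt+f-k,(\gamma,k)\bigr),\qquad f=0,1,\dots,q-1.
$$
Define $A_i(t,\gamma)=(v_{t,\gamma,k}(i))_{0\le k<q}$. Row $t$ of $A_i$ depends only on rows of $A'$ with index less than $q(t+1)$. This proves (a).

For (b), let $s$ be the first nonzero row of $A'$, and put $t_0=\lfloor s/q\rfloor$. Let $w_\gamma$ be the fraction of indices $i$ for which column $\gamma$ of $A_i$ is nonzero in one of the rows $t_0,t_0+1,t_0+2$. By (a), the average of $w_\gamma$ is at most the average of $\lead(A_i)$.

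Suppose that column $(\gamma,k)$ of $A'$ has its first nonzero entry in row $s+e$, where $e\in\{0,1,2\}$. Write $s+e+k=qt+f$ with $0\le f<q$. Then $t_0\le t\le t_0+2$. The vector $v_{t,\gamma,k}$ is nonzero and its first $fq^2$ syndromes vanish. By (RS), $w_\gamma>f/q$, that is,
$$
(s+e+k)\bmod q<qw_\gamma.
$$
For a fixed $\gamma$, at most $\lceil qw_\gamma\rceil+2\le qw_\gamma+3$ values of $k$ satisfy this for some $e\in\{0,1,2\}$. Dividing by $q$ and averaging over $\gamma$ gives (b).
\end{proof}

A \emph{labeling} of a finite alphabet $\Sigma$ is a sequence of maps $\Lambda_j:\Sigma^{2^j}\to\{0,1\}^{a_j}$, $j\ge0$, with $\sum_j2^{-j}a_j<\infty$. It \emph{resolves} a pair $y,y'\in\Sigma^\z$ over $\omega$ if, on every block of $\omega$ on which $y$ and $y'$ differ, their labels differ.

\begin{lem}\label{code}
Let $\Lambda$ be a labeling of $\Sigma$, and let $q\ge16$ be a power of $2$. There are a finite alphabet $\Sigma'$, a labeling $\Lambda'$ of it, and a closed invariant set $Z\subset\Omega\times\Sigma^\z\times(\Sigma')^\z$ projecting onto $\Omega\times\Sigma^\z$, such that for any $(\omega,y,b),(\omega,y',b')\in Z$:
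\begin{enumerate}[\rm(A)]
\item if $y\ne y'$ and $\Lambda$ resolves $y,y'$ over $\omega$, then the set of $i$ with $b_i\ne b'_i$ or $y_{[i-q,i]}\ne y'_{[i-q,i]}$ has lower density at least $1-8/q$;
\item if $y=y'$, then $\Lambda'$ resolves $b,b'$ over $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Parameters.} For $d\ge0$ put $q_d=2^dq$ and $L_d=q_0\cdots q_{d-1}$, with $L_0=1$. Let
$$
\ell_d=L_d^3,\qquad c_d=qL_d,\qquad\beta_d=q^2L_d,\qquad\rho_d=c_d\beta_d/\ell_d=q^3/L_d.
$$
These are powers of $2$, and $\beta_d\ge q_d^2$. Call a block of length $\ell_d$ a \emph{$d$-cell}. Each $d$-cell will carry an array of type $(r_d,c_d,\beta_d)$, with $r_d$ defined below. One row thus holds $\rho_d$ bits per position. Let $J_d=\{j:\ell_d\le2^j<\ell_{d+1}\}$. Since $\#J_d=3\log q_d$, we have $\sum_d\rho_d\#J_d<\infty$.

Let $B$ be a $j$-block with $j\in J_d$. Fix a row index and concatenate that row over all $d$-cells in $B$. We call the result a \emph{long row} of $B$. It has $n=c_d2^j/\ell_d$ entries, and $n\le c_dq_d^3\le\beta_d^{5/2}\le2^{\beta_d}$. So we may view it as a vector over the field with $2^{\beta_d}$ elements and apply (RS). Call it a \emph{codeword} if its first $n-n/q$ syndromes vanish. There are $2^{\rho_d2^j/q}$ codewords, and any two differ in more than a fraction $1-1/q$ of their entries.

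The \emph{message} of $B$ is the list of labels of $y$ on the parent of $B$ and on the $q$ preceding $(j+1)$-blocks. It has $(q+1)a_{j+1}$ bits. Put
$$
u_j=\Bigl\lceil\frac{q(q+1)a_{j+1}}{\rho_d2^j}\Bigr\rceil,\qquad U_d=\sum_{j\in J_d}u_j.
$$
For each $j$, fix an injection from messages to $u_j$-tuples of codewords. We have $\sum_dU_d\rho_d<\infty$, so we can define
$$
\tau_d=\frac1{\rho_d}\sum_{e\ge d}(U_e+1)\rho_e,\qquad r_d=\lceil\tau_d\rceil.
$$
Then
\begin{equation}\label{tau}
\tau_d=U_d+1+\tau_{d+1}/q_d,\qquad\rho_d\tau_d\to0,\qquad r_{d+1}\le q_d(r_d-U_d-1).
\end{equation}

\emph{Construction.} Given $(\omega,y)$, we assign arrays to all cells, subject to two rules.
\begin{itemize}
\item The first $U_d$ rows of the arrays of $d$-cells are \emph{reserved}: $u_j$ rows for each $j\in J_d$, in increasing order of $j$. In every $j$-block, the long rows reserved for $j$ encode the message of that block.
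\item The remaining $r_d-U_d$ rows, in the $q_d^3$ $d$-cells of a $(d+1)$-cell, are obtained from the array of that $(d+1)$-cell by the map of Lemma~\ref{arrays} with parameter $q_d$. That array is first padded at the bottom with zero rows, as \eqref{tau} permits.
\end{itemize}
Let $\Sigma'$ be the set of arrays of type $(r_0,c_0,\beta_0)$, and let $b_i$ be the array of the $0$-cell $\{i\}$. Let $Z$ be the set of all triples $(\omega,y,b)$ obtained in this way.

Record the arrays of each level as a sequence indexed by $\z$ and constant on cells. The rules are then closed invariant conditions in a compact space, so $Z$ is closed and invariant. For any $(\omega,y)$ and $D$, the rules can be satisfied up to level $D$: fill the unreserved rows at level $D$ arbitrarily and work downward. By compactness, $Z$ projects onto $\Omega\times\Sigma^\z$.

Below we consider the differences of the arrays belonging to two triples. By linearity, they obey the second rule.

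\emph{Proof of} (A). Call a block $[t,t+2^j)$ \emph{clean} if $y=y'$ on $[t-q2^j,t+2^j)$. Subblocks of a clean block are clean. Since $\Lambda$ resolves the pair, the two messages of a block coincide exactly when its parent is clean.

Let $B$ be a maximal clean block, say a $j$-block with $j\in J_d$. The two messages differ on $B$ and coincide on all its proper subblocks. So the first nonzero long row of differences in $B$ is reserved for $j$, and it is a difference of two codewords. The average lead over the $d$-cells of $B$ is therefore at least $1-1/q$.

At levels $e<d$, all reserved rows of differences vanish throughout $B$, so they do not affect the lead. By Lemma~\ref{arrays}(b), the average lead over the $0$-cells of $B$ is at least
$$
1-\frac1q-\sum_e\frac3{q_e}=1-\frac7q.
$$
Hence $b_i\ne b'_i$ for at least this fraction of $i\in B$.

Now fix $i_0$ with $y_{i_0}\ne y'_{i_0}$, and let $i\ge i_0$. A clean block $[t,t+2^j)$ containing $i$ must satisfy $t-q2^j>i_0$. So it lies to the right of $i_0$ and has length less than $(i-i_0)/q$. Consequently, either $y_{[i-q,i]}\ne y'_{[i-q,i]}$, or $i$ lies in a maximal clean block. Maximal clean blocks are disjoint. Thus $[i_0,n)$ is partitioned into positions of the first kind, maximal clean blocks, and a final piece of length at most $(n-i_0)/q$. The lower density in (A) is at least $(1-1/q)(1-7/q)\ge1-8/q$.

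\emph{Proof of} (B). Now all reserved rows of differences vanish. Let $n_d\le r_d$ be the largest number such that the first $n_d$ rows of differences vanish in every $d$-cell. By Lemma~\ref{arrays}(a), $n_d\ge U_d+\lfloor n_{d+1}/q_d\rfloor$. Together with \eqref{tau}, this gives
$$
\rho_d(\tau_d-n_d)\le2\rho_d+\rho_{d+1}(\tau_{d+1}-n_{d+1}).
$$
Iterating and using $\rho_e\tau_e\to0$, we get $\rho_d(\tau_d-n_d)\le2\sum_{e\ge d}\rho_e<3\rho_d$. So $r_d-n_d<4$.

The restriction of $b-b'$ to a $d$-cell is a fixed linear function of the difference array of that cell, in which only the last four rows can be nonzero. It therefore lies in a linear space $V_d\subset(\Sigma')^{\ell_d}$ of dimension at most $4\rho_d\ell_d$, which depends neither on the cell nor on the triples. For $j\in J_d$, let $\Lambda'_j$ be a linear map from $(\Sigma')^{2^j}$ to $\F_2^{4\rho_d2^j}$ which is injective on concatenations of words from $V_d$. Since $\sum_d\rho_d\#J_d<\infty$, these maps form a labeling, and it resolves $b,b'$.
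\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
As $p$ is monotone, $\sum_j2^{-j}\log p(2^j)<\infty$. So the alphabet of $X$ has a labeling which is injective on the words of $X$ of each length $2^j$.

We define alphabets with labelings $(\Sigma^\sigma,\Lambda^\sigma)$, indexed by the finite strings $\sigma$ over $\{16,32,64,\dots\}$. The empty string gets the alphabet and labeling just described. Applying Lemma~\ref{code} to $(\Sigma^\sigma,\Lambda^\sigma)$ and $q$, we obtain $(\Sigma^{\sigma q},\Lambda^{\sigma q})$ and a set $Z^{\sigma q}$. Let $Y$ consist of the families $(\omega,(y^\sigma)_\sigma)$ such that $y^\emptyset\in X$ and $(\omega,y^\sigma,y^{\sigma q})\in Z^{\sigma q}$ for all $\sigma$ and $q$. This is a compact metrizable invariant set which projects onto $X$.

Two points of $Y$ with different $\omega$ remain a positive distance apart. For two distinct points with the same $\omega$, take a shortest $\sigma$ at which they differ. Their $\sigma$-coordinates are resolved by $\Lambda^\sigma$: by construction if $\sigma$ is empty, and by (B) otherwise. By (A), for each $q$ the two orbits are separated by a fixed finite clopen partition at a set of times of lower density at least $1-8/q$. Hence $\Phi^*(0)\le8/q$ for every $q$.
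\end{proof}

We can now state the threshold. Call a positive function $a$ on the positive integers \emph{regular} if $a(n)\ge\log n$, $a(n)$ is nondecreasing, and $a(n)/n$ is nonincreasing and tends to zero.

\begin{cor}\label{threshold}
For a regular function $a$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\sum_na(n)/n^2=\infty$;
\item there is a subshift with $\log p(n)=O(a(n))$ all of whose topological extensions are \dct\ chaotic;
\item there is a subshift with $\log p(n)=O(a(n))$ carrying an ergodic measure all of whose ergodic extensions are measure-theoretically chaotic.
\end{enumerate}
The same holds with uniform \dch\ in {\rm(ii)} and uniform measure-theoretic$^+$ chaos in {\rm(iii)}.
\end{cor}

\begin{proof}
The sequence $\lfloor\log a(2^j)\rfloor$ has increments $0$ and $1$, each infinitely often. Let $S$ be the set of $j$ at which the increment is $1$. Then $2^{d_j}$ is comparable to $a(2^j)$. By Theorem~\ref{example}, $\log p(n)$ for $X_S$ is comparable to $a(n)$, and (i) implies that $\mu_S$ is divergent. Corollary~\ref{ext} then gives the strong forms of (ii) and (iii).

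If (i) fails, Theorem~\ref{converse} gives every such subshift an extension without \dct\ pairs. Each ergodic measure lifts to an ergodic measure on that extension, and the lift is not chaotic by Fact~\ref{dl}(b).
\end{proof}

\begin{rem}
The same argument shows that all extensions of $X_S$, or of $(X_S,\mu_S)$, are chaotic if and only if $\sum_j2^{d_j-j}=\infty$. When $S$ is the set of even numbers, $(X_S,\mu_S)$ is uniformly measure-theoretically$^+$ chaotic, while $X_S$ has an extension without \dct\ pairs. So both parts of Question~3 of \cite{DL} have negative answers, for all four versions of chaos.
\end{rem}

\section{Measure-theoretic chaos versus measure-theoretic$^+$ chaos}

In Theorem~\ref{criterion} the orbits come together along one fixed sequence of scales. When the scales may depend on the points, the weaker chaos can occur without the stronger one.

\begin{thm}\label{separate}
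There is a topological system without \dch-scrambled pairs which carries a uniformly measure-theoretically chaotic ergodic measure. In particular, that measure is not measure-theoretically$^+$ chaotic.
\end{thm}

\begin{proof}
\emph{Construction.} Fix a map $\pi$ of $\{0,1,2,\dots\}$ to itself, with $\pi(k)\le k$, which takes every value infinitely often. We define powers of two $N_k$ and linear spaces $U_k\subset\F_2^{N_k}$. A word of length $N_j$ is identified with its periodic repetition of length $N_k$ for $k\ge j$. In particular, $0$ and $1$ also denote constant words.

Let $N_0=1$ and $U_0=\F_2$. At step $k$, let $m=1+\dim U_{\pi(k)}$, and list all linear functionals on $U_{\pi(k)}\times\F_2$ as $\varphi_1,\dots,\varphi_{2^m}$. For a word $v$ of length $N_k$, let $[v]$ be the concatenation $0\,v\,0\,0\,0\,0\,0\,0$ of eight words of length $N_k$. For $w=(u,a)\in U_{\pi(k)}\times\F_2$, put
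$$
e_k(w)=[u]\,[0]^{2^m-1}\,[\varphi_1(w)]\cdots[\varphi_{2^m}(w)].
$$
This is a concatenation of $L_k=2^{m+4}$ words of length $N_k$, which we call its \emph{components}. The number $L_k$ depends only on $\pi(k)$. The map $e_k$ is linear and injective. Let $U_{k+1}$ be its image, and put $N_{k+1}=L_kN_k$.

Let $V_k=U_0+\dots+U_k$. Call a word of length $N_k$ \emph{special} if it lies in $U_0\cup\dots\cup U_k$. Components of special words are special. Components of words of $V_{k+1}$ lie in $V_k$, and every word of $V_k$ occurs in every position.

In every nonzero word of $V_k$, at least $1/32$ of the symbols are ones. Indeed, consider $v+e_k(w)$ with $v\in V_k$. If $w\ne0$, it has at least $2^{m-1}=L_k/32$ components equal to $v$ and at least as many equal to $v+1$. If $w=0$, use induction.

Call a block of length $N_k$ a \emph{$k$-frame}. Let $X$ be the set of $(\omega,x)\in\Omega\times\F_2^\z$ such that, for all $k$, the word of $x$ on each $k$-frame lies in $V_k$. This set is closed and invariant, and its fibers $H_\omega$ are compact groups. Haar measures on $\Omega$ and on the fibers define an invariant measure $\mu$. For $\omega\notin\z$, the word on the central $k$-frame is uniformly distributed in $V_k$.

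\emph{Ergodicity.} We apply (E), averaging over central $n$-frames. It suffices to consider the product of the indicator of a residue of $\omega$ mod $N_k$ with a character $\chi$ of the word on the central $k$-frame. If $\chi$ is trivial, the averages are constant for $n\ge k$. Otherwise, each position of a $k$-frame in an $n$-frame turns $\chi$ into a character of $V_n$. The squared norm of the average is at most the probability that two independent uniform positions give the same character.

The character $\chi$ is nontrivial on some $U_j$ with $j\le k$. Let $k\le k'<n$ and $\pi(k')=j$. Suppose that, within their $(k'+1)$-frames, the first position lies in the second component and the other lies in the first. Then the two characters take the values $\chi(u)$ and $1$ at $e_{k'}(u,a)$, so they differ. For different $k'$ these events are independent and have the same positive probability. Hence the averages tend to zero, and $\mu$ is ergodic.

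\emph{Chaos.} Call $k$ \emph{good} for $\omega$ if the central $k$-frame is the second one in the central $(k+1)$-frame. By independence, for almost every $\omega$ each value of $\pi$ is taken at some good $k$. Fix such an $\omega\notin\z$. Put $j_0=0$ and $j_{s+1}=k_s+1$, where $k_s$ is good and $\pi(k_s)=j_s$.

Restriction to the central $j_s$-frame maps $e_{k_s}(u,a)$ to $u$. So it is a two-to-one map of $U_{j_{s+1}}$ onto $U_{j_s}$. The inverse limit of these maps is an infinite compact subgroup $G_\omega\subset H_\omega$.

Every $z\in G_\omega$ vanishes on the $L_{k_s}/2-2$ frames following the central $k_s$-frame, and $L_{k_s}\to\infty$. So the support of $z$ has lower density zero. If $z\ne0$, then for large $s$ its word on the central $j_{s+1}$-frame is $e_{k_s}(w)$ with $w\ne0$. The components $\varphi_i(w)$ lie to the right of the origin, so the support has upper density at least $1/32$. Thus every coset of $G_\omega$ is uniformly \dct-scrambled.

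Given a $\mu$-null set, choose $\omega$ as above so that its section is null in $H_\omega$. By Fubini's theorem, some coset of $G_\omega$ has uncountably many points outside this section. Fact~\ref{dl}(b) gives uniform measure-theoretic chaos.

\emph{Absence of \dch\ pairs.} First we note that, in any point of $X$, the words on two adjacent $k$-frames lying in a common larger frame differ by a special word. This follows by downward induction on $k$. Within one $(k+1)$-frame it is clear from the form of $e_k$. Otherwise the two words are the last component of some $v\in V_{k+1}$ and the first component of $v+s$, with $s$ special. The first and last components of $v$ are equal, so the difference is a component of $s$.

Take any pair in $X$ with $\Phi^*(0)=1$. Its points have the same $\omega$, and their difference $z\in H_\omega$ has support of lower density zero. Replacing the pair by an iterate, we may assume that $\omega$ is not a negative integer. Then the central frames cover $[0,\infty)$.

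If $2N_k\le n\le2N_{k+1}$, the $k$-frames contained in $[0,n)$ cover at least a third of this interval. If $z$ is nonzero on each of them, at least $n/96$ of its symbols in $[0,n)$ are ones. So, for infinitely many $k$, the sequence $z$ vanishes on a $k$-frame lying in the central $(k+1)$-frame or in one of the next two. Every component of a word of $V_{k+1}$ differs from the first component by a special word. By the observation above, so do the first components on adjacent $(k+1)$-frames. Hence, for these $k$, the word of $z$ on the central $k$-frame is a sum of four special words.

Such decompositions restrict to smaller central frames. By K\"onig's lemma, $z=z^1+z^2+z^3+z^4$ on the union of the central frames, where each $z^h$ is special on every central frame.

Suppose that $z^h$ is not periodic. For large $k$ its word on the central $k$-frame is nonconstant. Then its word on the central $(k+1)$-frame either is a repetition of that word, or belongs to $U_{k+1}$ with $k$ good. The second case occurs infinitely often. Let $k<k'$ be consecutive occurrences. Between the right ends of the central $k$-frame and the central $k'$-frame, $z^h$ can be nonzero only on the 8th, 16th, \dots\ of the $k$-frames. So at least $7/8$ of every initial segment of this interval is covered by $k$-frames on which $z^h$ vanishes. Since $N_k\to\infty$, for each $\ell$ the set of $i$ with $z^h_{[i-\ell,i+\ell]}\ne0$ has upper density at most $1/8$.

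Thus, for each $\ell$, all nonperiodic summands vanish on $[i-\ell,i+\ell]$ for a set of $i$ of lower density at least $1/2$. The sum of the periodic summands must be zero, since otherwise the support of $z$ would have positive lower density. It follows that $\Phi(0)\ge1/2$, and the pair is not \dch-scrambled. The last assertion of the theorem follows from Fact~\ref{dl}(b).
\end{proof}

\section{Open problems}

Corollary~\ref{threshold} determines the growth rates at which chaos can persist in all extensions. It does not characterize the individual systems with this property.

\begin{que}
If all ergodic extensions of an invertible ergodic system are measure-theoretically chaotic, must the system be divergent? We have shown this only within the family $(X_S,\mu_S)$.
\end{que}

The hypothesis of Theorem~\ref{converse} counts words exactly, so it depends on the symbolic model.

\begin{que}
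Let $p(n,\delta)$ be the least number of Hamming balls of relative radius $\delta$ that cover a set of $n$-names of measure $1-\delta$. Suppose that $\sum_n\log p(n,\delta)/n^2<\infty$ for every finite partition and every $\delta>0$. Does the system have an ergodic extension which is not measure-theoretically chaotic?
\end{que}

\end{document}
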